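\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\wt}{wt}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathcal{S}_{\Gamma}}
\newcommand{\Lg}{\Lambda_{\Gamma}}
\newcommand{\nug}{\nu_{\Gamma}}
\newcommand{\ob}{\overline{\beta}}
\newcommand{\Dv}{\mathfrak{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dt}{\frac{dt}{t}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]

\title[Dicritical divisors forced by differential values]{Dicritical divisors forced by the values of K\"ahler differentials of plane curves}
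\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fortuny Ayuso and Rib\'on constructed, for any plane branch, generators of its set of differential values whose non-trivial members come from dicritical $1$-forms that fan the branch. We show that the value alone imposes this behavior. Every $1$-form with value outside the semigroup is dicritical along a characteristic divisor, for which we give a sharp bound. We locate the divisor exactly for all minimal standard bases, and we determine all values of fanning forms. The main tool is a reciprocity law for differential values. We also extend the dicriticality theorem to all reduced plane curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a singular irreducible germ of holomorphic curve in $(\C^2,0)$. In suitable coordinates it is parametrized by
\[
\Gamma(t)=(t^n,\varphi(t)),\qquad \varphi(t)=\sum_{\beta\geq\beta_1}a_\beta t^\beta ,
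\]
where $n$ is the multiplicity and $\beta_1<\dots<\beta_g$ are the Puiseux characteristic exponents. The \emph{value} of a function $h$ is $\nug(h)=\ord_t h\circ\Gamma$. The value of a holomorphic $1$-form $\omega$ is $\nug(\omega)=\ord_t\alpha$, where $\Gamma^*\omega=\alpha(t)\,dt/t$. Our subject is the set
\[
\Lg=\{\nug(\omega):\Gamma^*\omega\neq0\},
\]
which governs the analytic classification of branches \cite{HH}. For $g=1$ its arithmetic goes back to Delorme \cite{De}, and its geometry to Cano, Corral and Senovilla-Sanz \cite{CCS}. For arbitrary $g$, Fortuny Ayuso and Rib\'on \cite{FR} construct, by an algorithm, special dicritical forms that yield generators of $\Lg$. We study instead \emph{all} the forms that have a given value.

\subsection{The semigroup}
Let $\Sg$ be the semigroup of finite values of functions vanishing at the origin, and put $\Sg^0=\Sg\cup\{0\}$. We have $\Sg\subset\Lg$ and $\Lg+\Sg\subset\Lg$. Set $e_0=n$, $e_j=\gcd(e_{j-1},\beta_j)$, $n_j=e_{j-1}/e_j$, and write $(e)=e\Z$. The minimal generators of $\Sg$ are $n,\ob_1,\dots,\ob_g$, where
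\begin{equation}\label{eq:rec}
\ob_1=\beta_1,\qquad \ob_{j+1}-\beta_{j+1}=n_j\ob_j-\beta_j .
\end{equation}
By convention $\beta_{g+1}=\ob_{g+1}=\infty$. Every integer has a unique expression
\begin{equation}\label{eq:std}
\lambda=m_0n+m_1\ob_1+\dots+m_g\ob_g,\qquad m_0\in\Z,\quad 0\leq m_i<n_i\ \ (i\geq1),
\end{equation}
and $\lambda\in\Sg^0$ if and only if $m_0\geq0$ (cf. \cite{Za}). We denote the truncations of this expression by
\[
\lambda^{(j)}=m_0n+m_1\ob_1+\dots+m_j\ob_j\in(e_j),\qquad 0\leq j\leq g .
\]

\subsection{Reciprocity}
Theorem 1.1 of \cite{FR} states that $\Lg$ is a \emph{$\mathcal C$-collection}. This means that it is stable under addition of $\Sg$ and under the translations
\begin{equation}\label{eq:transl}
\lambda\mapsto\lambda+\ob_k-\ob_j\qquad(\lambda\leq\ob_j,\ \ 1\leq j<k\leq g).
\end{equation}
We show that each of these translations is the product of two reflections, which exchange values and gaps.

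\begin{teo}\label{teo:rec}
Let $1\leq j\leq g$ and $z\in(e_{j-1})$. Then exactly one of the integers $z$ and $\ob_j-z$ belongs to $\Lg$.
\end{teo}

It is proved as Proposition \ref{pro:rec}, and it implies the $\mathcal C$-collection property (Corollary \ref{cor:coll}). It is strictly stronger. For the semigroup $\langle6,8,25\rangle$, the $\mathcal C$-collection generated by the semigroup contains neither $10$ nor $25-10$.

\begin{rem}
The closest earlier result is due to de Abreu and Hernandes \cite{AH}. They use Pol's duality for logarithmic residues \cite{Pol} to produce the value $\ob_j-z$ when $z/e_{j-1}$ is not a differential value of the corresponding semiroot of $\Gamma$. However, a differential value of the semiroot need not survive in $\Gamma$ (see \cite{Ab}). Theorem \ref{teo:rec} is an equivalence that involves only $\Lg$.
\end{rem}

\subsection{Dicritical foliations}
Put $\varphi_j(t)=\sum_{\beta<\beta_j}a_\beta t^\beta$. Let $\Dv_1,\dots,\Dv_g$ be the characteristic divisors of the resolution of $\Gamma$, that is, those of valence $3$.

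\begin{defi}\label{def:fan}
A form $\omega\neq0$ \emph{fans $\Gamma$ to genus $j$} (cf. \cite{FR}) if there is a holomorphic map
\[
(t,s)\mapsto\Big(t^n,\ \varphi_j(t)+st^{\beta_j}+\sum_{k\geq1}c_k(s)t^{\beta_j+ke_j}\Big),
\]
defined near $\{0\}\times\C^*$, that parametrizes an invariant curve of $\omega$ for each $s$. We say that $\omega$ \emph{almost fans $\Gamma$ to genus $j$} if the same holds with $\C^*$ replaced by $\{s\in\C^*:s^{n_j}\neq a_{\beta_j}^{n_j}\}$.
\end{defi}

In both cases $\Dv_j$ is dicritical, i.e. not invariant. The second notion omits a single member of the family, the one through the point of $\Dv_j$ determined by $\Gamma$.

\begin{defi}
The \emph{level} of $\lambda\in\Lg$ is
\[
\ell(\lambda)=\min\{0\leq j\leq g:\ -\lambda^{(j)}\notin\Lg\}.
\]
For $\lambda>\beta_1$ we also put $k(\lambda)=\max\{k\geq1:\ob_k<\lambda\}$.
\end{defi}

Note that $\ell(\lambda)=0$ if and only if $\lambda\in\Sg$. Our main result applies to every value and every form.

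\begin{teo}\label{teo:level}
Let $\lambda\in\Lg$.
\begin{enumerate}[(a)]
\item If $\lambda\notin\Sg$, then every $1$-form of value $\lambda$ almost fans $\Gamma$ to some genus $j\geq\ell(\lambda)$.
\item Some $1$-form of value $\lambda$ leaves $\Dv_j$ invariant for all $j>\ell(\lambda)$.
\item Let $\lambda>\beta_1$. Then $\ell(\lambda)\leq k(\lambda)$, and equality holds if and only if every $1$-form of value $\lambda$ fans $\Gamma$ to genus $k(\lambda)$.
\end{enumerate}
\end{teo}

\begin{rem}
Rouill\'e \cite{Ro} showed that generalized curves take their values in $\Sg$, and the same holds for non-dicritical foliations of second type \cite{CCM}. So a value outside $\Sg$ was known to require either a dicritical divisor or a saddle-node. This alternative is recorded in the introductions of \cite{CHH} and \cite{FR}. By (a), the first possibility always occurs.
\end{rem}

\subsection{Standard bases and fanning forms}
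A \emph{minimal generator} of $\Lg$ is an element of $\Lg\setminus(\Lg+\Sg)$. A \emph{minimal standard basis} consists of one form for each minimal generator, having that value. If we also discard the values obtained from smaller ones by \eqref{eq:transl}, we get a \emph{$\mathcal C$-basis}. Theorem 1.2 of \cite{FR} provides \emph{one} $\mathcal C$-basis whose members of value $\lambda>\beta_1$ fan $\Gamma$ to genus $k(\lambda)$. The next theorem describes \emph{every} minimal standard basis.

\begin{teo}\label{teo:basis}
Let $\lambda\notin\Sg$ be a minimal generator of $\Lg$ and let $\omega$ be any $1$-form of value $\lambda$. Put $k=k(\lambda)$ and $\ell=\ell(\lambda)$.
\begin{enumerate}[(a)]
\item The level depends only on $\lambda$ and $\Sg$. Namely, $\ell=k$ if $\lambda\in(e_k)$, and $\ell=\min\{i:\ob_{k+1}-\lambda\in(e_i)\}$ otherwise.
\item The form $\omega$ almost fans $\Gamma$ to genus $\ell$ and leaves $\Dv_j$ invariant for $j>\ell$. Its order of tangency with $\Dv_\ell$ at the point determined by $\Gamma$ is $e_\ell/e_k-1$.
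\item If $\ell=k$, then $\omega$ fans $\Gamma$ to genus $k$. If $\ell<k$, then $\omega$ does not fan $\Gamma$ to any genus.
\end{enumerate}
Moreover, in every $\mathcal C$-basis, each form of value $\lambda>\beta_1$ fans $\Gamma$ to genus $k(\lambda)$.
\end{teo}

For $g=1$ this is contained in \cite{CCS}. One might hope that, as in that case, fanning forms always suffice to produce the generators outside $\Sg$. The next result says exactly when they do.

\begin{cor}\label{cor:count}
The semimodule $\Lg$ has at least $2^g$ minimal generators, with equality if $n=2^g$. At least $2^{g-1}-g$ of them lie outside $\Sg$ and are not the value of any fanning form. All the elements of $\Lg\setminus\Sg$ are values of fanning forms if and only if $g\leq2$.
\end{cor}

For comparison, \cite[Theorem 1.3]{FR} exhibits the $g+1$ generators $n,\ob_1,\dots,\ob_g$.

We can also list all the values of fanning forms. Put $\Lambda_j=\Lg\cap(e_j)$ and, for $1\leq j\leq g$,
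\begin{align*}
W_j&=\{m\ob_j+\mu:\ m\geq1,\ \mu\in\Lambda_{j-1}\},\\
V_j'&=\Lg\cap\{m\ob_j-\mu:\ 1\leq m<n_j,\ \mu\in\Lambda_{j-1}\},\\
V_j''&=\Lg\cap(W_j+\beta_{j+1}-\beta_j)\qquad(V_g''=\emptyset).
\end{align*}

\begin{teo}\label{teo:fan}
The finite values of the forms that fan $\Gamma$ to genus $j$ are the elements of $(V_j''\cup U_j)+\Sg^0$, where
\[
U_j=\big\{\lambda\in\Lambda_j:\ \sharp\{w\in W_j:w<\lambda\}>\sharp\{v\in V_j'\cup V_j'':v<\lambda\}\big\}.
\]
\end{teo}

\subsection{Reduced curves}
Let $C=\Gamma_1\cup\dots\cup\Gamma_N$ be any reduced germ of plane curve. Values are now vectors $\nu_C=(\nu_{\Gamma_1},\dots,\nu_{\Gamma_N})$, in which we allow infinite entries. They play the same role in the analytic classification as for branches \cite{HR}. Put $\mathcal S_C=\{\nu_C(h):h(0,0)=0\}$.

A \emph{rupture divisor} of $C$ is an exceptional component $D$ of the minimal embedded resolution that meets the rest of the total transform in $\val(D)\geq3$ points. If $D$ is dicritical for $\omega$, we denote by $\tg(\omega,D)$ the number of tangencies of $\omega$ with $D$ away from those points (cf. Definition \ref{def:tg}).

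\begin{teo}\label{teo:red}
Let $\omega\neq0$ be a holomorphic $1$-form.
\begin{enumerate}[(a)]
\item If $\nu_C(\omega)\notin\mathcal S_C$, then some rupture divisor $D$ of $C$ is dicritical for $\omega$ and satisfies $\tg(\omega,D)\leq\val(D)-3$. The bound is optimal for every valence.
\item The form $\omega$ is non-dicritical if and only if $\nu_C(\omega)\in\mathcal S_C$ for every reduced curve $C$.
\end{enumerate}
\end{teo}

Thus, in any system of forms whose values generate the differential values of $C$, each member either can be replaced by an exact form or is dicritical as in (a). For $N>1$ we do not determine $D$ from the value.

\begin{rem}
Several tools come from earlier work. Lagrange interpolation at the Puiseux roots was applied to forms tangent to a curve in \cite{BMT} and \cite{AH}. The latter paper evaluates sums of roots of unity like those of Lemma \ref{lem:chi}, and obtains the formula for the value in Proposition \ref{pro:M} for suitable representatives. We use these ideas to compute initial forms along the divisors. The control of the heights of the Newton polygon in Proposition \ref{pro:lower} is in the spirit of \cite{CFR}. The degree count in Section \ref{sec:red} is of the kind that underlies the multiplicity formulas of \cite{CLS,Ge} and the tangency formula of \cite{CM}.
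\end{rem}

The paper is organized as follows. Section \ref{sec:basic} expresses fanning in terms of initial forms, and Section \ref{sec:interp} computes those forms. Theorem \ref{teo:rec} is proved in Section \ref{sec:rec} and Theorem \ref{teo:level} in Section \ref{sec:geom}. Section \ref{sec:gen} contains the proofs of Theorem \ref{teo:basis}, Corollary \ref{cor:count} and Theorem \ref{teo:fan}. Section \ref{sec:red}, which is independent of the others, treats reduced curves.

\section{Basic concepts and notation}\label{sec:basic}

The symbol $\doteq$ denotes equality up to a non-zero constant factor. For $1\leq j\leq g$ we put
\[
\sigma_j(t,s)=(t^n,\varphi_j(t)+st^{\beta_j}),\qquad \Pi_j(s)=s^{n_j}-a_{\beta_j}^{n_j}.
\]

\begin{defi}
Given $\omega\neq0$, expand in powers of $t$:
\[
\sigma_j^*\omega=t^{w}\Big(P(s)\dt+Q(s)\,ds\Big)+\text{higher powers of }t,\qquad (P,Q)\neq(0,0).
\]
We call $w_j(\omega)=w$ the \emph{order} and $\In_j\omega=P\,dt/t+Q\,ds$ the \emph{initial form} of $\omega$ along $\Dv_j$. The same notation applies to functions, and to meromorphic forms in $(t,y)$.
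\end{defi}

For holomorphic $\omega$, both $P$ and $Q$ are polynomials and $w_j(\omega)\geq n$.

\begin{rem}
The map $\sigma_j$ is a function of $T=t^{e_j}$ and $s$. For $s\neq0$, the pair $(T,s)$ gives local coordinates on the surface where $\Dv_j$ first appears, with $\Dv_j=\{T=0\}$ (cf. \cite[Section 3.4]{FR}). The points of $\Dv_j$ other than its two corners are parametrized by $s^{n_j}\in\C^*$, and $\Gamma$ passes through the point $\Pi_j=0$. So $\Dv_j$ is invariant if and only if $P\neq0$.
\end{rem}

We have $\Gamma(t)=\sigma_j(t,s_j(t))$, where $s_j=(\varphi-\varphi_j)/t^{\beta_j}=a_{\beta_j}+O(t)$. Therefore
\begin{equation}\label{eq:nuw}
\nug(\omega)\geq w_j(\omega),\quad\text{with equality if and only if }P(a_{\beta_j})\neq0 .
\end{equation}

\begin{defi}
A holomorphic form $\omega$ is \emph{$j$-pure} if $\In_j\omega\doteq s^{m-1}ds$ for some $m\geq1$.
\end{defi}

\begin{lem}\label{lem:pure}
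Let $\omega\neq0$ and $\In_j\omega=P\,dt/t+Q\,ds$.
\begin{enumerate}[(a)]
\item If $P=0$ and every zero of $Q$ is a zero of $s\Pi_j$, then $\omega$ almost fans $\Gamma$ to genus $j$.
\item The form $\omega$ fans $\Gamma$ to genus $j$ if and only if $\omega=h\omega'$, with $h$ holomorphic and $\omega'$ $j$-pure.
\item If $\omega$ is $j$-pure, then $\nug(\omega)-w_j(\omega)$ is either $\beta_{j+1}-\beta_j$ or a smaller positive multiple of $e_j$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P=0$, then $t^{-w_j(\omega)}\sigma_j^*\omega=p(T,s)\,dT+q(T,s)\,ds$ is holomorphic, with $q(0,s)=Q(s)$. Near $\{0\}\times\{Q\neq0\}$ we can solve
\[
\partial_T\phi=-(p/q)(T,\phi),\qquad \phi(0,s)=s .
\]
The map $\Psi(T,s)=\sigma_j(t,\phi(T,s))$ is a family as in Definition \ref{def:fan}. This proves (a) and the sufficiency in (b).

Conversely, let $\Psi$ be a family of this shape defined for all $s\in\C^*$. Write $\omega=h\omega'$, where $\omega'$ has coprime coefficients. Invariance gives $\Psi^*\omega'=G(T,s)\,ds$. For small $T\neq0$ the map $\Psi$ is a local biholomorphism that avoids the origin, so $G$ does not vanish there. Hence $G$ is a power of $T$ times a unit along $\{0\}\times\C^*$. The substitution $s\mapsto\phi(T,s)$ does not change initial forms, so $\omega'$ is $j$-pure.

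Finally, let $\omega$ be $j$-pure. Then $\Psi^*\omega$ is a unit times $t^{w_j(\omega)}ds$ near $(0,a_{\beta_j})$. It follows that
\[
\nug(\omega)-w_j(\omega)=\ord_t\big(s_j(t)-\phi(t^{e_j},a_{\beta_j})\big).
\]
The first exponent of $s_j$ outside $(e_j)$ is $\beta_{j+1}-\beta_j$, which gives (c).
\end{proof}

\section{Interpolation along the semiroots}\label{sec:interp}

\subsection{The interpolation formula}
Fix $1\leq j\leq g$. Let $\mathbb U_m$ be the group of $m$-th roots of unity. The group $G_j=\mathbb U_n/\mathbb U_{e_{j-1}}$ acts on the series in $t^{e_{j-1}}$. Put
\[
y_\zeta=y-\varphi_j(\zeta t),\qquad f_j=\prod_{\zeta\in G_j}y_\zeta ,\qquad o(\zeta)=\ord_t\big(\varphi(t)-\varphi_j(\zeta t)\big).
\]
With $x=t^n$, the product $f_j$ is a Weierstrass polynomial in $y$ of degree $n/e_{j-1}$, the $j$-th semiroot of $\Gamma$. The function $o$ takes its values in $\{\beta_1,\dots,\beta_j\}$. For $l\leq j$, the inequality $o(\zeta)\geq\beta_l$ defines the subgroup $H_l=\mathbb U_{e_{l-1}}/\mathbb U_{e_{j-1}}$. We have $\nug(f_j)=\sum_\zeta o(\zeta)=\ob_j$ (cf. \cite{Za}). Hence
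\[
\Delta(t):=\partial_yf_j(t^n,\varphi_j(t))\quad\text{has order}\quad \rho_j:=\ob_j-\beta_j\in(e_{j-1}).
\]

\begin{defi}
Let $\M_j$ be the set of forms $\omega=A\,dx+B\,dy$ with $A,B\in\C\{x\}[y]$ of degree less than $n/e_{j-1}$. For such a form we define $\alpha,b\in\C\{t^{e_{j-1}}\}$ by
\[
(t^n,\varphi_j(t))^*\omega=\alpha(t)\dt,\qquad b(t)=B(t^n,\varphi_j(t)).
\]
\end{defi}

Decompose $A/f_j$ and $B/f_j$ in partial fractions and substitute $dy=dy_\zeta+d(\varphi_j(\zeta t))$. We obtain
\begin{equation}\label{eq:interp}
\frac{\omega}{f_j}=\sum_{\zeta\in G_j}\frac{\alpha}{\Delta}(\zeta t)\,\frac1{y_\zeta}\dt+\sum_{\zeta\in G_j}\frac{b}{\Delta}(\zeta t)\,\frac{dy_\zeta}{y_\zeta}.
\end{equation}
In particular, $(\alpha,b)$ determines $\omega$.

We shall pull this formula back by $\sigma_i$, for $i\leq j$. We have $w_i(y_\zeta)=\min(o(\zeta),\beta_i)$. The initial form $\In_iy_\zeta$ is a constant if $\zeta\notin H_i$. If $\zeta\in H_i$, it is $s-a_{\beta_i}\zeta^{\beta_i}$ for $i<j$, and $s$ for $i=j$. Multiplying, we get $w_j(f_j)=\ob_j$, $\In_jf_j\doteq s$ and
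\begin{equation}\label{eq:inf}
w_i(f_j)=rn_i\ob_i,\qquad \In_if_j\doteq\Pi_i^{\,r}\qquad(i<j,\ \ r=e_i/e_{j-1}).
\end{equation}

\begin{lem}\label{lem:chi}
Let $u\in(e_{j-1})$ and $i\leq j$. The sum
\[
\chi_i(u)=\sum_{\zeta\in G_j}\zeta^u\min(o(\zeta),\beta_i)
\]
is positive if $u\in(e_{i-1})$, and is zero otherwise.
\end{lem}

\begin{proof}
It equals $\beta_1\sum_{H_1}\zeta^u+\sum_{l=2}^i(\beta_l-\beta_{l-1})\sum_{H_l}\zeta^u$. The sum over $H_l$ is $\sharp H_l$ if $u\in(e_{l-1})$, and is $0$ otherwise. Moreover $(e_{l-1})\subset(e_{i-1})$ for $l\leq i$.
\end{proof}

\subsection{Initial forms}

\begin{pro}\label{pro:M}
Let $0\neq\omega\in\M_j$. Then
\[
\nug(\omega)=w_j(\omega)=\min(\ord\alpha,\ \beta_j+\ord b),
\]
and $\omega$ is of one of the following types:
\begin{enumerate}[(I)]
\item $\nug(\omega)\in(e_{j-1})$ and $\In_j\omega\doteq dt/t$;
\item $\nug(\omega)\in\ob_j+(e_{j-1})$ and $\In_j\omega\doteq\chi s\,dt/t+ds$, with $\chi>0$.
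\end{enumerate}
In particular, $\Dv_j$ is invariant.
\end{pro}

\begin{proof}
Pull \eqref{eq:interp} back by $\sigma_j$ and multiply by $f_j$. In the first sum the term $\zeta=1$ has smaller order than the others. So, if $\alpha\neq0$, this sum contributes a form of order $\ord\alpha$ with initial form $\doteq dt/t$. If $b\neq0$, put $u=\ord b-\rho_j$. The second sum contributes a form of order $\ob_j+u=\beta_j+\ord b$, with initial form $\doteq s(\chi_j(u)\,dt/t+ds/s)$. Here $\chi_j(u)>0$ by Lemma \ref{lem:chi}.

The two orders are incongruent modulo $e_{j-1}$, so one of them prevails. In both cases $\nug(\omega)=w_j(\omega)$ by \eqref{eq:nuw}.
\end{proof}

\begin{cor}\label{cor:small}
If $\nug(\omega)\leq\ob_j$, then $\nug(\omega)\in\nug(\M_j)$ and $\omega$ leaves $\Dv_j$ invariant.
\end{cor}

\begin{proof}
Weierstrass division gives $\omega=\omega_0+f_j\eta$ with $\omega_0\in\M_j$. Since $\nug(f_j\eta)\geq w_j(f_j\eta)>\ob_j$, the forms $\omega$ and $\omega_0$ have the same value and the same initial form along $\Dv_j$.
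\end{proof}

For a form of type (II), the value also determines the initial form along some of the earlier divisors.

\begin{pro}\label{pro:earlier}
Let $1\leq i<j\leq g$ and $\nug(\omega)=\ob_j+u$, with $u\in(e_i)$. Assume that $\omega\in\M_j$ or that $u\leq0$. Put $r=e_i/e_{j-1}$, and define $1\leq m\leq n_i$ by $u\equiv m\beta_i\bmod e_{i-1}$. Then
\[
w_i(\omega)=rn_i\ob_i+u,\qquad \In_i\omega\doteq\Pi_i^{\,r-1}\Big(\chi\,\Pi_i\dt+s^{m-1}ds\Big),
\]
where the constant $\chi$ is non-zero if and only if $u\in(e_{i-1})$.
\end{pro}

\begin{proof}
Assume first that $\omega\in\M_j$. By Proposition \ref{pro:M}, we have $\ord(b/\Delta)=u$ and $\ord(\alpha/\Delta)>u+\beta_j$. Thus the first sum in \eqref{eq:interp} has order greater than $u$ along $\Dv_i$.

Write $a=a_{\beta_i}$. The map $\zeta\mapsto\xi=\zeta^{\beta_i}$ from $H_i$ to $\mathbb U_{n_i}$ is $r$-to-one, and $\zeta^u=\xi^m$. So the coefficient of $t^u$ in the second sum is a non-zero multiple of
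\[
\chi_i(u)\dt+r\sum_{\xi\in\mathbb U_{n_i}}\frac{\xi^m\,ds}{s-a\xi}
=\chi_i(u)\dt+rn_ia^{n_i-m}\frac{s^{m-1}ds}{\Pi_i}.
\]
The result follows from \eqref{eq:inf} and Lemma \ref{lem:chi}.

If $u\leq0$, write $\omega=\omega_0+f_j\eta$ as in Corollary \ref{cor:small}. The form $\omega_0$ has the same value as $\omega$. The term $\eta$ does not affect the initial form of $\omega/f_j$, because $w_i(\eta)>0\geq u$.
\end{proof}

\section{The reciprocity law}\label{sec:rec}

The next statement contains Theorem \ref{teo:rec}.

\begin{pro}\label{pro:rec}
Let $1\leq j\leq g$ and $z\in(e_{j-1})$. Exactly one of $z$ and $\ob_j-z$ belongs to $\Lg$, and it is the value of a form in $\M_j$.
\end{pro}

\begin{proof}
Write $e=e_{j-1}$ and $\rho=\rho_j$. Let $R\subset\C\{t^e\}$ be the local ring of the branch $f_j=0$, and let $\delta$ be its codimension. We use two classical facts on plane branches (cf. \cite{Za}). The conductor of the semigroup is $2\delta$, and the value of $\partial_yf_j$ for a primitive parametrization is $2\delta-1+n/e$. Thus
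\begin{equation}\label{eq:cond}
\rho=e(2\delta-1)+n,\quad\text{and no element of $t^nR$ has order $\rho$.}
\end{equation}

Regard $\M_j$ as a subspace of $\mathcal H=\C\{t^e\}^2$ through $\omega\mapsto(\alpha,b)$. Its second projection has image $R$ and kernel $t^nR\times\{0\}$. So its codimension is $\delta+(\delta+n/e)=\rho/e+1$.

Filter $\mathcal H$ by the weight $\wt(\alpha,b)=\min(\ord\alpha,\beta_j+\ord b)$. The weights form the set $e\Z_{\geq0}\cup(\beta_j+e\Z_{\geq0})$, and the graded pieces have dimension $1$. Being a $\C\{t^n\}$-submodule of finite codimension, $\M_j$ contains all the elements of large weight. Hence $\M_j$ misses exactly $\rho/e+1$ weights.

Consider the $\rho/e+1$ disjoint pairs of weights $\{z,\ob_j-z\}$, for $z=0,e,\dots,\rho$. Suppose that $\omega,\omega'\in\M_j$ have weights $z$ and $\ob_j-z$. Then
\[
\ord\alpha=z,\quad \ord b>z-\beta_j,\quad \ord b'=\rho-z,\quad \ord\alpha'>\ob_j-z,
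\]
so $\alpha b'-\alpha'b$ has order $\rho$. But
\[
\alpha b'-\alpha'b=nt^n\,(AB'-A'B)(t^n,\varphi_j(t))\in t^nR,
\]
which contradicts \eqref{eq:cond}. Thus $\M_j$ misses at least one weight in each pair. By the count, it misses exactly one in each pair and no other weight.

If $z<0$ or $z>\rho$, exactly one of $z$ and $\ob_j-z$ is a weight. Since $\wt=\nug$ on $\M_j$, we conclude that for every $z\in(e)$ exactly one of $z$ and $\ob_j-z$ lies in $\nug(\M_j)$. That one is positive, so the other one is less than $\ob_j$. By Corollary \ref{cor:small} the latter does not belong to $\Lg$.
\end{proof}

\begin{cor}[{\cite[Theorem 1.1]{FR}}]\label{cor:coll}
$\Lg$ is a $\mathcal C$-collection.
\end{cor}

\begin{proof}
Let $\lambda\in\Lg$ with $\lambda\leq\ob_j$, and let $k>j$. By Corollary \ref{cor:small} and Proposition \ref{pro:M}, either $\lambda$ or $z=\ob_j-\lambda$ lies in $(e_{j-1})$. So $z\notin\Lg$. Since $z\in(e_j)\subset(e_{k-1})$, we get $\ob_k-z\in\Lg$.
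\end{proof}

Reciprocity also restricts the initial forms of arbitrary $1$-forms.

\begin{lem}\label{lem:exp}
Let $\omega\neq0$, $w=w_j(\omega)$ and $\In_j\omega=P\,dt/t+Q\,ds$.
\begin{enumerate}[(a)]
\item If the monomial $s^m$ occurs in $P$ or in $sQ$, then $m\ob_j-w\in(e_{j-1})\setminus\Lg$. In particular, all such $m$ are congruent modulo $n_j$.
\item If $s^m$ occurs in $sQ$ but not in $P$, then $w-m\ob_j\in\Lambda_{j-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By repeated division, $\omega=\sum_{i<M}f_j^i\omega_i+f_j^M\eta$, with $\omega_i\in\M_j$ and $M\ob_j>w$. The last term can be ignored. A non-zero term $f_j^i\omega_i$ has order $i\ob_j+\nug(\omega_i)$. Its initial form is proportional to
\[
s^i\dt\quad\text{in type (I)},\qquad \chi s^{i+1}\dt+s^ids\quad\text{in type (II)}.
\]
These forms are linearly independent, as we see by looking first at the coefficients of $ds$. So all the terms have order at least $w$, and $\In_j\omega$ is the sum of the initial forms of those of order $w$.

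A monomial $s^m$ in $P$ or $sQ$ comes from a term of type (I) with $i=m$, or from a term of type (II) with $i=m-1$. In the first case $m\ob_j-w=-\nug(\omega_m)$ is a negative element of $(e_{j-1})$. In the second case $m\ob_j-w=\ob_j-\nug(\omega_{m-1})$, and Proposition \ref{pro:rec} applies. This proves (a).

In (b) the term of type (II) is present. Its contribution to $P$ must be cancelled by the term of type (I). So $w-m\ob_j=\nug(\omega_m)\in\Lambda_{j-1}$.
\end{proof}

\section{Geometric analysis of the forms of a given value}\label{sec:geom}

\subsection{Values that force dicriticality}

\begin{pro}\label{pro:Vprime}
Every $1$-form with value in $V_j'$ is $j$-pure.
\end{pro}

\begin{proof}
Let $\nug(\omega)=m\ob_j-\mu$, with $1\leq m<n_j$ and $\mu\in\Lambda_{j-1}$. We use the notation of Lemma \ref{lem:exp}. By reciprocity, the elements of $(e_{j-1})\setminus\Lg$ are less than $\ob_j$. So any exponent $m'$ of $P$ or $sQ$ satisfies $m'\ob_j<w+\ob_j<(m+1)\ob_j$. Hence $m'<n_j$, and only one exponent can occur: $P=cs^{m'}$ and $sQ=c's^{m'}$.

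If $c\neq0$, then $\nug(\omega)=w$ by \eqref{eq:nuw}, and so $m'=m$. Lemma \ref{lem:exp} then gives $\mu\notin\Lg$, a contradiction. Thus $P=0$.
\end{proof}

\begin{pro}\label{pro:lower}
Let $\omega$ have finite value $\lambda$, and let $0\leq l<g$. If $\omega$ does not almost fan $\Gamma$ to any genus $j>l$, then $-\lambda^{(l)}\notin\Lg$.
\end{pro}

\begin{proof}
Substitute $x=t^n$ and $y=\varphi(t)+v$, so that
\[
\omega=\sum_{p,q\geq0}t^pv^q\Big(A_{pq}\dt+B_{pq}\frac{dv}{v}\Big),\qquad B_{p0}=0 .
\]
Let $\mathcal N$ be the set of points $(p,q)$ with $(A_{pq},B_{pq})\neq(0,0)$. Then $\lambda$ is the least $p$ with $(p,0)\in\mathcal N$.

In the chart $\sigma_j$ we have $v=t^{\beta_j}(s-s_j(t))$. Hence $w_j(\omega)$ is the minimum of $p+q\beta_j$ on $\mathcal N$. Moreover, with $a=a_{\beta_j}$, the coefficients of $\In_j\omega$ are
\[
P=\sum(A_{pq}+\beta_jB_{pq})(s-a)^q,\qquad Q=\sum B_{pq}(s-a)^{q-1},
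\]
where the sums run over the minimizing points. Let $(p_j,q_j)$ be the highest of these points, and let $q_j'$ be the height of the lowest one. Thus
\[
q_j=\max(\deg P,\ \deg Q+1),\qquad q_j'=\min(\ord_aP,\ \ord_aQ+1).
\]
Put $(p_{g+1},q_{g+1})=(\lambda,0)$. By convexity $q_{j+1}\leq q_j'$. If equality holds, then $(p_{j+1},q_{j+1})$ is the lowest minimizing point for $\beta_j$.

Define $c_j=w_j(\omega)-q_j\ob_j$ for $j\leq g$, and $c_{g+1}=\lambda$. Lemma \ref{lem:exp} gives
\begin{equation}\label{eq:cj}
-c_j\in(e_{j-1})\setminus\Lg\qquad(1\leq j\leq g).
\end{equation}
By \eqref{eq:rec}, we have $c_{j+1}=(p_{j+1}+q_{j+1}\beta_j)-q_{j+1}n_j\ob_j$. Therefore
\begin{equation}\label{eq:step}
c_{j+1}-c_j\geq(q_j-n_jq_{j+1})\ob_j,\quad\text{with equality if }q_{j+1}=q_j' .
\end{equation}

Let $j>l$. We claim that $q_j\geq n_jq_j'$. By Lemma \ref{lem:exp}, the non-zero roots of $P$ and of $Q$, with their multiplicities, form orbits under $\mathbb U_{n_j}$. If $P\neq0$, then $\deg P\geq n_j\ord_aP\geq n_jq_j'$. If $P=0$, the hypothesis and Lemma \ref{lem:pure}(a) show that $Q$ has a non-zero root outside the orbit of $a$. Then $\deg Q\geq n_j(\ord_aQ+1)=n_jq_j'$. The claim is proved.

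It follows that $c_{j+1}-c_j\in\Sg^0$. Indeed, if $q_{j+1}=q_j'$, this difference is a non-negative multiple of $\ob_j$ by \eqref{eq:step}. Otherwise it is an element of $(e_j)$ that is at least $n_j\ob_j$. Such an element lies in $\Sg$ by \eqref{eq:std}, because $\sum_{i=1}^j(n_i-1)\ob_i=n_j\ob_j-\beta_j$.

Adding over $j>l$, we get $\lambda=c_{l+1}+\gamma$ with $\gamma\in\Sg^0$. Since $c_{l+1}\in(e_l)$, we have $\lambda^{(l)}=c_{l+1}+\gamma^{(l)}$, and $\gamma^{(l)}\in\Sg^0$. If $-\lambda^{(l)}$ were in $\Lg$, so would be $-c_{l+1}=-\lambda^{(l)}+\gamma^{(l)}$. This contradicts \eqref{eq:cj}.
\end{proof}

\subsection{Proof of Theorem \ref{teo:level}}
Write $\ell=\ell(\lambda)$.

\smallskip
(a) Apply Proposition \ref{pro:lower} with $l=\ell-1$.

\smallskip
(b) We may assume $\ell<g$. If $\lambda=\lambda^{(\ell)}$, then $\lambda$ is the value of a form in $\M_{\ell+1}$ by Proposition \ref{pro:rec}. This form belongs to $\M_j$ for all $j>\ell$, so it leaves those $\Dv_j$ invariant.

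Otherwise $m_j\geq1$ in \eqref{eq:std} for some $j>\ell$. Put $u=\lambda^{(\ell)}\in(e_\ell)$. Since $-u\notin\Lg$, there is $\omega_0\in\M_j$ of value $\ob_j+u$. It leaves $\Dv_i$ invariant for $i\geq j$ by Proposition \ref{pro:M}, and for $\ell<i<j$ by Proposition \ref{pro:earlier}. As $\lambda-\ob_j-u\in\Sg^0$, a multiple $h\omega_0$ has value $\lambda$.

\smallskip
(c) Put $k=k(\lambda)$. By Corollary \ref{cor:small}, every form of value $\lambda$ leaves $\Dv_j$ invariant for $j>k$. So $\ell\leq k$ by (a). If $\ell<k$, the form given by (b) does not fan $\Gamma$ to genus $k$.

Assume $\ell=k$, and let $\omega$ have value $\lambda$. If $\lambda\in(e_k)$, then $\lambda=m_k\ob_k+\lambda^{(k-1)}$ belongs to $V_k'$. So $\omega$ is $k$-pure by Proposition \ref{pro:Vprime}. If $\lambda\notin(e_k)$, then $k<g$, and Corollary \ref{cor:small} gives $\lambda=\ob_{k+1}+u$ with $u\in(e_k)$ and $u\leq0$. By (a), $\Dv_k$ is dicritical. So Proposition \ref{pro:earlier} applies with $i=k$, $r=1$ and $\chi=0$, and $\omega$ is again $k$-pure. We conclude by Lemma \ref{lem:pure}(b). \qed

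\begin{example}
We cannot require $j=\ell(\lambda)$ in (a). Let $\Gamma=(t^6,t^9+t^{10})$, so that $\Sg=\langle6,9,19\rangle$ and $f_2=y^2-x^3$. The form $y(6x\,df_2-19f_2\,dx)$ has value $35=2\cdot19-3$, which is of level $1$. It leaves $\Dv_1$ invariant and fans $\Gamma$ to genus $2$. By Theorem \ref{teo:basis}, this cannot happen for a minimal generator.
\end{example}

\section{Generation of the semimodule $\Lg$}\label{sec:gen}

\subsection{Standard bases}

\begin{lem}\label{lem:mingen}
A minimal generator $\lambda$ that is congruent to $0$ or to $\ob_j$ modulo $e_{j-1}$ satisfies $\lambda\leq\ob_j$.
\end{lem}

\begin{proof}
Since $\lambda-n\notin\Lg$, reciprocity gives $\ob_j-\lambda+n\in\Lg$. The least element of $\Lg$ is $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:basis}]
Values up to $\beta_1$ lie in $\Sg$, so $k$ is defined. By Corollary \ref{cor:small}, $\Dv_j$ is invariant for $j>k$.

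Suppose that $\lambda\in(e_k)$. Write $\lambda=m\ob_k-\mu$, with $0\leq m<n_k$ and $\mu\in(e_{k-1})$. Lemma \ref{lem:mingen} gives $m\geq2$. By minimality $\ob_k-\mu\notin\Lg$, so $\mu\in\Lg$ and $\lambda\in V_k'$. Every form of value $\lambda$ is therefore $k$-pure, and $\ell=k$ by Theorem \ref{teo:level}(c).

Suppose that $\lambda\notin(e_k)$. Then $\lambda=\ob_{k+1}-z$, with $0<z\in(e_k)$ and $z\notin\Lg$. In particular $z\notin(n)$, so $l=\min\{i:z\in(e_i)\}$ is positive. By Proposition \ref{pro:earlier}, every form $\omega$ of value $\lambda$ leaves $\Dv_i$ invariant for $l<i\leq k$ and satisfies
\[
\In_l\omega\doteq s^{m-1}\,\Pi_l^{\,e_l/e_k-1}\,ds .
\]
Parts (a) and (b) of Theorem \ref{teo:level} now give $\ell=l$. Together with Lemma \ref{lem:pure}, this proves (a), (b) and the first half of (c).

Assume that $\omega$ fans $\Gamma$ to genus $j$. Then $j\leq\ell$ by (b). Since $\lambda$ is a minimal generator, the factor $h$ in Lemma \ref{lem:pure}(b) is a unit, so $\omega$ is $j$-pure. If $j<g$, Lemmas \ref{lem:pure}(c) and \ref{lem:mingen} give $\lambda\leq\ob_{j+1}$. In all cases $k\leq j\leq\ell\leq k$, which completes (c).

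Finally, let $\lambda>\beta_1$ be a value in a $\mathcal C$-basis, and $k=k(\lambda)$. It is a minimal generator. It is not of the form $\ob_{k+1}-z$ with $0\leq z\in(e_{k-1})$. Indeed, reciprocity would then give $\ob_k-z\in\Lg$, and $\lambda$ would be the image of this value by \eqref{eq:transl}. In particular $\lambda$ is not one of the $\ob_i$, so $\lambda\notin\Sg$. Now (a) gives $\ell=k$, and (c) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Call $z\in\Z\setminus\Lg$ a \emph{maximal gap} if $z+\Sg\subset\Lg$. Such a $z$ is non-negative, since $z+n\in\Lg$. Let $\gamma_j$ and $\tau_j$ be the numbers of minimal generators and of maximal gaps in $(e_j)$. The elements $n$ and $0$ show that $\gamma_0,\tau_0\geq1$. Fix $j\geq1$.

Let $z\in(e_{j-1})$ be a maximal gap. Then $\ob_j-z\in\Lg$ lies in $(e_j)\setminus(e_{j-1})$, and it is a minimal generator. Indeed, suppose $\ob_j-z-\theta\in\Lg$ with $\theta\in\Sg$. Then $\theta<\ob_j$, so $\theta\in(e_{j-1})$, and reciprocity gives $z+\theta\notin\Lg$. This is impossible. Hence $\gamma_j\geq\gamma_{j-1}+\tau_{j-1}$.

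Let $\lambda\in(e_{j-1})$ be a minimal generator. We have $\ob_j-\lambda\notin\Lg$. By Lemma \ref{lem:mingen}, the element $n_j\ob_j-\lambda$ of $(e_{j-1})$ is at least $\ob_j$, so it lies in $\Lg$. Let $1\leq m<n_j$ be the largest integer with $z=m\ob_j-\lambda\notin\Lg$. We check that $z$ is a maximal gap.
\begin{itemize}
\item We have $z+\ob_j\in\Lg$ by the choice of $m$.
\item If $\theta\in\{n,\ob_1,\dots,\ob_{j-1}\}$, then $\lambda-\theta\notin\Lg$. So $\ob_j-\lambda+\theta\in\Lg$, and hence $z+\theta\in\Lg$. In particular $z\geq0$.
\item If $i>j$, then $-z\in(e_{i-1})\setminus\Lg$, so $z+\ob_i\in\Lg$.
\end{itemize}
The gap $z$ lies in $(e_j)\setminus(e_{j-1})$, and it determines $m$ and $\lambda$. Hence $\tau_j\geq\tau_{j-1}+\gamma_{j-1}$.

By induction $\gamma_j,\tau_j\geq2^j$. Minimal generators are pairwise incongruent modulo $n$, so $2^g\leq\gamma_g\leq n$.

For $1\leq k<g$, each non-zero maximal gap $z\in(e_{k-1})$ gives a minimal generator $\lambda=\ob_{k+1}-z$ outside $\Sg$. As $\lambda\notin(e_k)$, Corollary \ref{cor:small} gives $k(\lambda)=k$. By Theorem \ref{teo:basis}, no form of value $\lambda$ fans $\Gamma$. We obtain at least $\sum_{k=1}^{g-1}(2^{k-1}-1)=2^{g-1}-g$ such generators, a positive number for $g\geq3$.

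If $g\leq2$, Theorem \ref{teo:basis}(a) gives $\ell=k$ for all the minimal generators outside $\Sg$. Every element of $\Lg\setminus\Sg$ is the sum of such a generator and an element of $\Sg^0$, and multiples of fanning forms are fanning.
\end{proof}

The value can also impose saddle-nodes. So Theorem \ref{teo:basis} cannot be improved to provide bases of foliations with meromorphic first integrals.

\begin{example}
Put $A=2u^2-7u$, $B=6-u^2$ and $p=-A/B+u^5$. Let $x(u)=u^6+\cdots$ solve $x'/x=1/(p-u)$, and let $y=ux$. This branch has semigroup $\langle6,7\rangle$ and satisfies $dy=p\,dx$. A non-zero homogeneous form $x^d(A_1(u)\,dx+B_1(u)\,dy)$ of degree $d\leq2$ has value
\[
6(d+1)+\ord_u\big(A_1B-AB_1+u^5BB_1\big).
\]
The last order is at most $4$, unless $(A_1,B_1)$ is a constant multiple of $(A,B)$, in which case it is $5$. Hence the forms of value $23$ are exactly those whose lowest homogeneous part is proportional to
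\[
(2y^2-7xy)\,dx+(6x^2-y^2)\,dy .
\]
The two coefficients are coprime, so $23$ is a minimal generator. Since $A+uB=-u(1-u)^2$ and $B(1)\neq0$, every form of value $23$ has a saddle-node at the point $u=1$ of the first exceptional divisor.
\end{example}

\subsection{The values of fanning forms}

\begin{proof}[Proof of Theorem \ref{teo:fan}]
In this proof ``pure'' means $j$-pure and ``order'' means $w_j$. By Lemma \ref{lem:pure}(b), we must show that the finite values of pure forms are the elements of $V_j''\cup U_j$. We proceed in five steps.

\smallskip
\textbf{1. The orders of pure forms are the elements of $W_j$.} One inclusion is Lemma \ref{lem:exp}(b). Conversely, given $\mu\in\Lambda_{j-1}$, take $\eta,\theta\in\M_j$ of values $\mu$ and $\ob_j+\mu$. By Proposition \ref{pro:M}, the form $f_j^{m-1}(\theta-cf_j\eta)$ is pure of order $m\ob_j+\mu$ for a suitable $c\in\C$.

\smallskip
\textbf{2. Each $\lambda\in\Lambda_j\setminus V_j'$ is both the value and the order of some form $\omega_\lambda$.} Write $\lambda=m\ob_j-\mu$, with $0\leq m<n_j$ and $\mu\in(e_{j-1})$. If $m=0$, take $\omega_\lambda\in\M_j$. Otherwise $\mu\notin\Lg$, and we take $f_j^{m-1}$ times a form of $\M_j$ of value $\ob_j-\mu$.

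\smallskip
\textbf{3. Each $\lambda=w+\beta_{j+1}-\beta_j\in V_j''$ is the value of a pure form of order $w$.} We have $\lambda=\ob_{j+1}+u$ with $u=w-n_j\ob_j\in(e_j)$. Take $\omega\in\M_{j+1}$ of value $\lambda$. By Proposition \ref{pro:earlier}, it has order $w$ and initial form $\doteq\chi\Pi_j\,dt/t+s^{m-1}ds$. If $\chi=0$ we are done.

Otherwise $w\in(e_{j-1})$. In the expression $w=m'\ob_j+\mu$ given by the definition of $W_j$, the integer $m'$ is then a multiple of $n_j$. So $u\in\Lambda_{j-1}$. Take $\eta\in\M_j$ of value $u$. The form $f_{j+1}\eta$ has value $\lambda$, order $w$ and initial form $\doteq\Pi_j\,dt/t$. Hence some $\omega-cf_{j+1}\eta$ is pure of order $w$, with value at least $\lambda$. Its value is $\lambda$ by Lemma \ref{lem:pure}(c).

\smallskip
\textbf{4. A bijection.} For $w\in W_j$, let $\Theta(w)>w$ be the supremum of the values of the pure forms of order $w$. (A similar extremal function is used in \cite{AH}.) We claim that $\Theta$ maps $\{w:\Theta(w)<\infty\}$ bijectively onto $V_j'\cup V_j''$.

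Suppose that $\Theta(w)$ is finite. No form of order greater than $w$ has value $\Theta(w)$, since subtracting a multiple of it from an extremal pure form would increase the value. This proves injectivity. Together with Step 2 and Lemma \ref{lem:pure}(c), it also shows that $\Theta(w)\in V_j'\cup V_j''$.

The image contains $V_j''$ by Step 3 and Lemma \ref{lem:pure}(c). Given $\lambda\in V_j'$, choose $\omega$ of value $\lambda$ and of maximal order $w$. It is pure by Proposition \ref{pro:Vprime}. Since $w<n_j\ob_j$, Lemma \ref{lem:exp} shows that all pure forms of order $w$ have proportional initial forms. If one of them had value greater than $\lambda$, subtracting a multiple of it from $\omega$ would increase the order and keep the value. So $\Theta(w)=\lambda$.

\smallskip
\textbf{5. Conclusion.} By Step 4, an element $\lambda\in\Lambda_j$ belongs to $U_j$ if and only if $w<\lambda\leq\Theta(w)$ for some $w\in W_j$. So the finite values of pure forms lie in $V_j''\cup U_j$, by Lemma \ref{lem:pure}(c).

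Conversely, the elements of $V_j'\cup V_j''$ are such values by Step 4. If $\lambda\in U_j\setminus V_j'$, take a pure form $\eta$ with $w_j(\eta)<\lambda\leq\nug(\eta)$. For generic $c$, the form $\eta+c\,\omega_\lambda$ is pure of value $\lambda$.
\end{proof}

\section{Reduced curves}\label{sec:red}

\begin{defi}\label{def:tg}
Let $D$ be a rupture divisor of $C$ that is dicritical for $\omega$. Let $D^\circ$ be the set of points of $D$ that lie on no other component of the total transform of $C$. Near each of them, divide the pull-back of $\omega$ by the largest possible power of an equation of $D$, and restrict the result to $D$. We define $\tg(\omega,D)$ as the number of zeros of these $1$-forms on $D^\circ$, counted with multiplicity.
\end{defi}

\begin{proof}[Proof of Theorem \ref{teo:red}]
(a) Assume that $\tg(\omega,D)\geq\val(D)-2$ for every dicritical rupture divisor $D$. We construct a function $h$ with $\nu_C(h)=\nu_C(\omega)$.

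Start with the minimal embedded resolution of $C$, or with the blow-up of the origin if $C$ has normal crossings. Then blow up $M\geq1$ more times along each branch, where $M$ exceeds all the finite entries of $\nu_C(\omega)$. Call the result $\pi:X\to(\C^2,0)$. Let $E$ be the reduced exceptional divisor, and let $E_i$ be the component met by the strict transform of $\Gamma_i$. Denote by $v_D$ the number of components of $E$ adjacent to a component $D$. Then $v_D=\val(D)$ for the rupture divisors, $v_D\leq2$ for the others, and $v_{E_i}=1$.

Regard $\pi^*\omega$ as a section of $\Omega^1_X(\log E)$. Let $w_D\geq1$ be its vanishing order along $D$, and put
\[
Z=\sum_Dw_DD,\qquad m_D=-Z\cdot D .
\]
For each $D$ we get a non-zero section $\omega_D$ of $\Omega^1_X(\log E)(-Z)|_D$. Consider the residue sequence
\[
0\to\Omega^1_D\big(\log(E-D)|_D\big)\to\Omega^1_X(\log E)|_D\to\mathcal O_D\to0,
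\]
twisted by $\mathcal O_D(-Z)$, which has degree $m_D$. There are two cases.
\begin{itemize}
\item If $D$ is invariant, the residue of $\omega_D$ is non-zero. Then $m_D\geq0$ is its number of zeros.
\item If $D$ is dicritical, the residue vanishes. Then $\omega_D$ is a non-zero section of a line bundle of degree $v_D-2+m_D$, so $m_D\geq2-v_D$. For a rupture divisor we get $m_D\geq2-\val(D)+\tg(\omega,D)$.
\end{itemize}
Thus $m_D\geq0$ for all $D$.

Next we look at $E_i$. Before the $M$ additional blow-ups, choose coordinates $(t,v)$ in which the exceptional divisor is $t=0$ and the strict transform of $\Gamma_i$ is $v=0$. The pull-back of $\omega$ is $A\,dt/t+B\,dv$, and $\nu_{\Gamma_i}(\omega)=\ord_tA(t,0)$. The substitution $v=t^Ms$ turns it into
\[
\big(A(t,t^Ms)+Mt^MsB\big)\dt+t^MB\,ds .
\]
If $\nu_{\Gamma_i}(\omega)$ is finite, it is less than $M$ and therefore equal to $w_{E_i}$. If it is infinite, the residue of $\omega_{E_i}$ vanishes at $s=0$. Since $v_{E_i}=1$, we then have $m_{E_i}\geq1$ in both cases above.

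For each $D$, choose $m_D$ smooth curves transverse to $D$ at smooth points of $E$. Include the strict transform of $\Gamma_i$ if $\nu_{\Gamma_i}(\omega)=\infty$, and keep away from it otherwise. Let $h$ be the product of equations of the images of these curves. The exceptional part $Z'$ of the divisor of $h\circ\pi$ satisfies $Z'\cdot D=-m_D$ for all $D$. The intersection matrix is negative definite, so $Z'=Z$. Hence $h(0,0)=0$ and $\nu_C(h)=\nu_C(\omega)$.

To see that the bound is optimal, let $C$ consist of $N\geq3$ cusps $(t^2,c_it^2+t^3)$ with distinct $c_i$. Take
\[
\omega=H(x,y)(x\,dy-y\,dx)+\omega',
\]
where $H$ is homogeneous of degree $N-3$ with $H(1,c_i)\neq0$, and the coefficients of $\omega'$ have order at least $N-1$. Then $\omega$ has value $2N-1$ on every cusp. A function with these values would have multiplicity at most $N-1$, and its tangent cone would contain the $N$ tangent lines. So $\nu_C(\omega)\notin\mathcal S_C$. The first exceptional divisor $D$ has $\val(D)=N$ and $\tg(\omega,D)=N-3$. The other rupture divisors lie over regular points of the foliation, so they are invariant.

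\smallskip
(b) A non-dicritical form leaves every exceptional divisor invariant, so (a) gives $\nu_C(\omega)\in\mathcal S_C$ for all $C$. Conversely, let $\omega$ have infinitely many invariant branches. Choose a branch $\Gamma_0$ on which $\omega$ has finite value $\lambda$, and let $C$ be the union of $\Gamma_0$ and $\lambda+1$ invariant branches. A function vanishing on the latter has multiplicity greater than $\lambda$, so its value on $\Gamma_0$ exceeds $\lambda$. Hence $\nu_C(\omega)\notin\mathcal S_C$.
\end{proof}

\end{document}
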